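\documentclass{amsart}
\usepackage[letterpaper, margin=1.3in]{geometry}
\usepackage{amssymb}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\Ombar}{\overline{\Omega}}
\newcommand{\inner}[1]{\langle #1 \rangle}

\newtheorem{dummy}{dummy}[section]
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{proposition}[dummy]{Proposition}
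\theoremstyle{definition}
\newtheorem{remark}[dummy]{Remark}
\newtheorem{definition}[dummy]{Definition}

\begin{document}
\title[Divisibility of BPS invariants of toric Calabi-Yau 3-folds]{Divisibility of closed and open BPS invariants of toric Calabi-Yau 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth semi-projective toric Calabi-Yau 3-fold. We prove that its genus-zero Gopakumar-Vafa invariant in a class $\beta$ is divisible by the divisibility of $\beta$. It is also divisible by the greatest common divisor of the intersection numbers of $\beta$ with the compact divisors, when these are not all zero. The genus-zero potential therefore has the integrality of a tetralogarithm, one order more than the multiple cover formula predicts. We deduce a similar divisibility for disk invariants of Aganagic-Vafa branes in a range of winding numbers. The main step is a vanishing theorem for refined Donaldson-Thomas invariants at roots of unity.
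\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Historical background and motivation}

\subsubsection{Gromov-Witten potentials and BPS invariants}
Let $X$ be a smooth toric Calabi-Yau 3-fold and $L \subset X$ a framed Aganagic-Vafa outer brane. The genus-zero closed invariants $N_\beta$ of $X$ and the disk invariants $N_{\beta,d}$ of $(X,L)$ are the coefficients of the two potentials whose WDVV equations and Frobenius structures are studied by Yu and Zong \cite{YZ}. Apart from differential equations, these potentials obey arithmetic constraints. Define the \emph{BPS invariants} $n_\beta$ and $n_{\beta,d}$ by
\begin{equation}\label{eqn:BPS}
 N_\beta=\sum_{k\mid\beta}\frac{n_{\beta/k}}{k^3},\qquad
 N_{\beta,d}=\sum_{k\mid(\beta,d)}\frac{n_{\beta/k,d/k}}{k^2}.
\end{equation}
The $n_\beta$, also called genus-zero Gopakumar-Vafa invariants, are integers by Konishi \cite{Konishi06}. With suitable signs the $n_{\beta,d}$ are integers by Yu \cite{Yu24}, who identifies them with BPS invariants of a toric Calabi-Yau 4-fold under the open/closed correspondence. In the language of \cite{SVW15}, the closed potential is a 3-function and the disk potential is a 2-function. This paper shows that these integrality statements are not optimal.

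\subsubsection{Divisibility for local surfaces}
For $X=K_{\bP^2}$ the invariants in degrees $1,\dots,5$ are $3,-6,27,-192,1695$, and the one in degree $k$ is a multiple of $3k$. Choi, van Garrel, Katz and Takahashi \cite{CGKT} conjectured that $-K_S\cdot\beta$ divides $n_\beta(K_S)$ for del Pezzo surfaces $S$, and that the divisibility lifts to Poincar\'e polynomials of moduli spaces of sheaves. Bousseau \cite{Bousseau23} proved this for $\bP^2$ using scattering diagrams. Zhao \cite{Zhao26} has recently given two sheaf-theoretic proofs for del Pezzo surfaces, involving wall-crossing. An extra divisibility of open BPS invariants of knots was conjectured in \cite{GKS16}.

In the del Pezzo case the sheaves live on one surface and have smooth projective moduli spaces. A general toric Calabi-Yau 3-fold has arbitrarily many compact divisors, which meet each other and need not be Fano. Its moduli spaces of sheaves can be singular and non-compact. To our knowledge, no divisibility theorem has appeared in this generality.

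\subsubsection{Quivers and attractor invariants}
Our approach goes through the quiver with potential of a dimer model. Its Donaldson-Thomas invariants are generated under wall-crossing by initial data called attractor invariants \cite{KS14}. Beaujard-Manschot-Pioline \cite{BMP21} and Mozgovoy-Pioline \cite{MP20} conjectured that the attractor invariants vanish except on simple modules and on the kernel of the Euler form. See \cite{BDLP24} for local $\bP^2$ and \cite{Xing26} for local toric del Pezzo surfaces. Proposition \ref{prop:Empty} below is motivated by this conjecture and is a weak form of it. We prove it directly, by methods in the spirit of \cite{BKR01,CI04}.

\subsection{Statement of the main results}
From now on $X$ is semi-projective. For a nonzero class $\beta\in H_2(X;\bZ)$, let $\dv(\beta)$ be the largest integer dividing $\beta$, and put
$$
 w(\beta):=\gcd\{D\cdot\beta : D\subset X \text{ a compact divisor}\}.
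$$
The number $w(\beta)$ is a multiple of $\dv(\beta)$ and may be zero. For $X=K_S$ it equals $|K_S\cdot\beta|$.

\subsubsection{Closed invariants}
\begin{theorem}\label{thm:Closed}
Let $X$ be a smooth semi-projective toric Calabi-Yau 3-fold and let $\beta\ne0$.
\begin{enumerate}
\item If $w(\beta)\neq0$, then $w(\beta)$ divides $n_\beta$.
\item In all cases, $\dv(\beta)$ divides $n_\beta$.
\end{enumerate}
\end{theorem}

Part (2) says that the right-hand side of
$$
 \sum_{\beta\ne0}\frac{N_\beta}{\dv(\beta)}Q^\beta=\sum_{\beta\ne0}\frac{n_\beta}{\dv(\beta)}\,\Li_4(Q^\beta)
$$
is an integral combination of tetralogarithms. It gives the supercongruences
$$
 N_{p^r\beta}-p^{-3}N_{p^{r-1}\beta}\in p^r\bZ_p\qquad(r\ge1)
$$
for every prime $p$, including $2$ and $3$. Gopakumar-Vafa integrality only places this difference in $\bZ_p$.

\begin{remark}
Both parts fail for other Calabi-Yau 3-folds. The quintic has $n_3=317206375$, which is prime to $3$. The total space of $\cO_{\bP^1}(1)\oplus\cO_{\bP^1}(-3)$ is toric but not semi-projective, and its invariant $n_2=-1$ violates (2).
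\end{remark}

\subsubsection{Disk invariants}
Choose coordinates $(i,j)$ in which the polygon $P$ of $X$ lies in $\{i\ge0\}$ and $L$ corresponds to the segment from $(0,0)$ to $(0,1)$. The choices differ by shears, and each determines a framing of $L$ (see Section \ref{sect:OpenProof}). Let $B$ be the basic holomorphic disk bounded by $L$. Let $w(\beta,d)$ be the greatest common divisor of the numbers $D\cdot(\beta+d[B])$ over compact divisors $D$.

\begin{theorem}\label{thm:Open}
Suppose that the union of $P$ and the triangle with vertices $(0,0)$, $(0,1)$, $(-h,1)$ is convex. If $1\le d\le h$ and $w(\beta,d)\ne0$, then $w(\beta,d)$ divides $n_{\beta,d}$.
\end{theorem}

For $K_{\bP^2}$ we can take $h=3$, and $w=|3k-d|$ in degree $k$. Up to sign conventions the disk invariants are as follows (cf.\ \cite{AKV02}).
$$
\begin{array}{c|rrrrr}
 & k=1 & 2 & 3 & 4 & 5\\ \hline
d=1 & -2 & 5 & -32 & 286 & -3038\\
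d=2 & -1 & 4 & -21 & 180 & -1885\\
d=3 & -1 & 3 & -18 & 153 & -1560
\end{array}
$$
Some bound on $d$ is needed, since in this example the invariant with $k=1$ is $\pm1$ for every $d\ge2$.

\subsubsection{Refined invariants at roots of unity}
Let $\Gamma$ be the quiver of a dimer model for $X$ as in Section \ref{sect:Dimer}. It is embedded in a real 2-torus $\bT$. Write $V$ for its vertex set and $\inner{-,-}$ for the skew-symmetric Euler form on $\bZ^V$.

\begin{definition}\label{def:Large}
A subset $R\subseteq V$ is \emph{large} if the 1-cycles of the full subquiver on $R$ span a subgroup of rank $2$ in $H_1(\bT;\bZ)$.
\end{definition}

Let $\Ombar^\theta_\gamma(y)$ be the rational refined Donaldson-Thomas invariant for a dimension vector $\gamma$ and a stability parameter $\theta$ (see Section \ref{sect:QuiverDT}).

\begin{theorem}\label{thm:Roots}
Let $m\ge2$ and $\gamma\in\bN^V$. Suppose that the linear form $\inner{\gamma,-}$ is nonzero and divisible by $m$, and that $\{v\in V: m\mid\gamma_v\}$ is not large. Then for every $\theta$, the function $\Ombar^\theta_\gamma(y)$ vanishes whenever $y^2$ is a primitive $m$-th root of unity.
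\end{theorem}

This applies to objects with two-dimensional support as well as to curves. For curves it gives a refinement of Theorem \ref{thm:Closed}(1), stated as Theorem \ref{thm:Refined}.

\subsection{Future works}
\subsubsection{Arbitrary windings and framings}
We do not prove anything about disk invariants outside the range of Theorem \ref{thm:Open}. It would be interesting to know whether, for each fixed framing and winding number, the ratios $n_{\beta,d}/w(\beta,d)$ have bounded denominators.

\subsubsection{Meaning of the quotients}
For $K_{\bP^2}$, the integers $n_\beta/w(\beta)$ are up to sign the log BPS numbers of $\bP^2$ relative to a smooth cubic \cite{Bousseau23}. We do not know what they count when $X$ has several compact divisors.

\subsection{Outline of the paper}
Section \ref{sect:Geometry} introduces the quiver and attaches a compact divisor to each module. Section \ref{sect:DT} collects the results we quote from Gromov-Witten and Donaldson-Thomas theory. Section \ref{sect:Roots} proves Theorem \ref{thm:Roots}. Section \ref{sect:Divisibility} realizes $n_\beta$ as an invariant of the quiver and proves Theorems \ref{thm:Closed} and \ref{thm:Open}. Two lemmas are proved in Appendix \ref{appdx}.

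\section{Geometric setup}\label{sect:Geometry}
In this section we fix notation and describe the derived category of $X$ by a quiver. The ground field is $\bC$.

\subsection{Notations for toric geometry}
The 3-fold $X$ is given by a regular unimodular triangulation of a convex lattice polygon $P\subset\bR^2$. It is a projective crepant resolution of the affine toric variety $X_0$ of the cone over $P$. The following facts hold for any such resolution $Y$ of $X_0$.
\begin{itemize}
\item The toric divisors $D_p$ are indexed by $p\in P\cap\bZ^2$. The compact irreducible surfaces in $Y$ are the $D_p$ with $p$ in the interior of $P$.
\item The map $\beta\mapsto(D_p\cdot\beta)_p$ identifies $H_2(Y;\bZ)$ with the lattice of affine relations among the points $p$. Hence $\dv(\beta)=\gcd_p(D_p\cdot\beta)$.
\item A divisor $\sum a_pD_p$ is nef if and only if the piecewise linear function $p\mapsto a_p$ is convex. It is principal if and only if this function is affine. In particular, a compactly supported divisor is determined by its class in $\Pic(Y)$.
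\end{itemize}

\subsection{Dimer models}\label{sect:Dimer}
A dimer model gives a quiver $\Gamma$ which is the 1-skeleton of a cell decomposition of $\bT$. Each face is bounded by an oriented cycle, and the signed sum of these cycles is a potential $W$. Let $A$ be the Jacobian algebra. Modules are finite-dimensional unless stated otherwise. Let $e_v$ be the standard basis of $\bZ^V$, and put
$$
 \one_R:=\sum_{v\in R}e_v,\qquad \delta:=\one_V,\qquad |\gamma|:=\sum_v\gamma_v .
$$

A linear form $\theta:\bZ^V\to\bR$ defines the slope $\mu_\theta(\gamma)=\theta(\gamma)/|\gamma|$. Following the sign convention of \cite{King94}, a module $M$ is \emph{$\theta$-semistable} if $\mu_\theta(N)\ge\mu_\theta(M)$ for all submodules $0\ne N\subsetneq M$, and \emph{$\theta$-stable} if these inequalities are strict. A \emph{chamber} is a connected component of the set of $\theta\in\delta^\perp$ with $\theta(\one_R)\ne0$ for all $\emptyset\ne R\subsetneq V$.

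For $\theta$ in a chamber, let $\cM_\theta$ be the moduli space of $\theta$-stable modules of dimension $\delta$. It carries tautological line bundles $\cL_v$, one of which is normalized to be trivial. These data depend only on the chamber. Write $E_x$ for the module corresponding to $x\in\cM_\theta$, and set
$$
 \cE:=\bigoplus_v\cL_v,\qquad \cL(\eta):=\bigotimes_v\cL_v^{\otimes\eta(e_v)}\quad(\eta\in\delta^\perp).
$$

\begin{theorem}[\cite{IU15,IU16}]\label{thm:IU}
There is a dimer model with the following properties.
\begin{enumerate}
\item For $\theta$ in any chamber, $\cM_\theta$ is a toric projective crepant resolution of $X_0$, and $\cL(\theta)$ is ample. No arrow vanishes on the dense torus, and the arrows vanishing on a given toric divisor form a perfect matching.
\item The functor $\Phi=R\Gamma(\cE\otimes-)$ is an equivalence from $D^b(\cM_\theta)$ to the bounded derived category of finitely generated $A$-modules. It sends $\cO_x$ to $E_x$, and matches compact support with finite-dimensional cohomology.
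\item The classes of the projective modules $\Phi(\cL_v^\vee)$ form a basis of the Grothendieck group, dual to the vertex simple modules $S_v$.
\item $X\cong\cM_\theta$ for $\theta$ in some chamber.
\end{enumerate}
\end{theorem}

We fix such a model. Serre duality gives $\Ext^i_A(M,N)\cong\Ext_A^{3-i}(N,M)^\vee$. The pairing $\sum_i(-1)^i\dim\Ext_A^i(M,N)$ is a skew-symmetric form $\inner{-,-}$ in the dimension vectors, namely the antisymmetrized Euler form of $\Gamma$. By (3), the $\cL_v$ are pairwise non-isomorphic and generate $\Pic(\cM_\theta)$.

Disjoint cycles on $\bT$ have intersection number zero, and $H_1(\Gamma;\bZ)\to H_1(\bT;\bZ)$ is onto. This gives the following.

\begin{lemma}\label{lem:Large}
The set $V$ is large, and any two large subsets of $V$ intersect.
\end{lemma}

\subsection{The divisor of a module}
Fix a chamber, let $Y=\cM_\theta$, and let $\Psi$ be the inverse of $\Phi$. For a module $M$, let $D(M)$ be the alternating sum of the two-dimensional support cycles of the sheaves $\cH^i(\Psi M)$. It is a compactly supported divisor on $Y$. Taking $x$ outside the support of $\Psi M$ shows that $\inner{\delta,-}=0$.

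\begin{lemma}\label{lem:Divisor}
Let $M$ be a module of dimension $\gamma$.
\begin{enumerate}
\item We have $\cO_Y(-D(M))\cong\cL(\inner{\gamma,-})$. Thus $D(M)=D(\gamma)$ depends only on $\gamma$, and it does so linearly.
\item If $\Hom(M,E_x)=\Hom(E_x,M)=0$ for some $x\in D_p$, then the coefficient of $D_p$ in $D(\gamma)$ is at most $0$.
\item Suppose that $\Hom(E_x,M)=0$ for all $x$, and that $\Hom(M,E_x)=0$ for $x$ general in each compact divisor. Then $D(\gamma)\le0$. If $D(\gamma)=0$, then $\Psi M$ is a pure one-dimensional sheaf or zero.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem \ref{thm:IU}(3), $[\Psi M]=\sum_v\inner{\gamma,e_v}[\cL_v^\vee]$ in $K(Y)$. Taking determinants gives (1).

Near a point $x$, represent $\Psi M$ by a minimal complex $F^\bullet$ of free sheaves. It is generically exact, and the rank of $F^{-i}$ is
$$
 \dim\Ext^i(\Psi M,\cO_x)=\dim\Ext^i_A(M,E_x).
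$$
In (2) only $F^{-2}$ and $F^{-1}$ can be nonzero. The map between them is injective, so near $x$ the only cohomology sheaf is $\cH^{-1}$. This proves (2) and the inequality in (3).

In (3) the complex lies in degrees $-2,-1,0$ everywhere, so $\cH^{-2}=0$. The support of $\cH^0$ is $\{x:\Hom(M,E_x)\neq0\}$, which has dimension at most $1$. If $D(\gamma)=0$, then $\cH^{-1}$ also has dimension at most $1$. Locally it is a subsheaf of $F^{-1}/F^{-2}$. This quotient has projective dimension at most $1$, so it has no associated points of codimension $2$ or more. Hence $\cH^{-1}=0$. Purity follows from $\Hom(\cO_x,\Psi M)=0$.
\end{proof}

For $\beta\in H_2(Y;\bZ)$ and $s\in\bZ$, define $\gamma(\beta,s)\in\bZ^V$ by
$$
 \gamma(\beta,s)_v:=s+\cL_v\cdot\beta .
$$
This is the class of $\Phi F$ for a one-dimensional sheaf $F$ with $[F]=\beta$ and $\chi(F)=s$. It determines $(\beta,s)$. By linearity and Lemma \ref{lem:Divisor}(1),
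\begin{equation}\label{eqn:CurvePairing}
 D(\gamma(\beta,s))=0,\qquad \inner{\gamma(\beta,s),\gamma'}=D(\gamma')\cdot\beta\quad\text{for all }\gamma'\in\bZ^V.
\end{equation}
Every compact $D_p$ occurs as $D(\gamma')$, with $\gamma'$ the class of $\Phi\cO_{D_p}$. So the image of $\inner{\gamma(\beta,s),-}$ is exactly $w(\beta)\bZ$.

\section{Gromov-Witten and Donaldson-Thomas theory}\label{sect:DT}
In this section we state the enumerative results that we quote.

\subsection{Closed invariants and one-dimensional sheaves}\label{sect:Sheaves}
The Gromov-Witten invariants of $X$ are defined by localization with respect to the Calabi-Yau subtorus. They are computed by the topological vertex \cite{AKMV05,LLLZ09,MOOP11}. The all-genus Gopakumar-Vafa invariants $n_{g,\beta}$ are integers, and for fixed $\beta$ they vanish for $g\gg0$ \cite{Konishi06}. We have $n_\beta=n_{0,\beta}$.

Let $\mathrm{PT}(q,Q)$ be the generating series of Behrend-weighted Euler characteristics of the moduli spaces of stable pairs on $X$. The GW/DT and DT/PT correspondences \cite{MOOP11,BF08,Bridgeland11} give
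\begin{equation}\label{eqn:GWPT}
 \log\mathrm{PT}=\sum_{g,\beta}\sum_{k\ge1}n_{g,\beta}\frac{(-1)^{g-1}}{k}\left((-q)^{k/2}-(-q)^{-k/2}\right)^{2g-2}Q^{k\beta}.
\end{equation}

Fix a real ample class $\omega$ and a vector bundle $\cE$ on $X$. A compactly supported pure one-dimensional sheaf $F$ is \emph{semistable} if no subsheaf has a larger value of $\chi(F\otimes\cE)/(\omega\cdot[F])$. Let $\mathrm{JS}_{\beta,s}$ be the Joyce-Song invariant counting semistable sheaves with $[F]=\beta$ and $\chi(F)=s$ \cite[Sections 6.4, 6.7]{JS12}. It is independent of $\omega$ and $\cE$, because the Euler pairing of one-dimensional sheaves vanishes. If all semistable sheaves of this class are stable, it is the Behrend-weighted Euler characteristic of their moduli scheme.

The product formula of Bridgeland and Toda \cite{Bridgeland11,Toda12} states that
\begin{equation}\label{eqn:Toda}
 \mathrm{PT}=\exp\Big(\sum_{\beta}\sum_{s>0}(-1)^{s-1}s\,\mathrm{JS}_{\beta,s}\,q^sQ^\beta\Big)\cdot\sum_\beta \ell_\beta(q)Q^\beta,
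\end{equation}
where $\ell_0=1$ and each $\ell_\beta$ is a Laurent polynomial. We use this formula and the DT/PT correspondence for compactly supported sheaves on a quasi-projective Calabi-Yau 3-fold, as in \cite[Section 3]{MT18}. The next statement is a case of \cite[Theorem 6.4]{Toda12}.

\begin{proposition}\label{prop:Katz}
If $s$ is sufficiently large and prime to $\dv(\beta)$, then $\mathrm{JS}_{\beta,s}=n_\beta$.
\end{proposition}

\begin{proof}
Compare the coefficients of $q^sQ^\beta$ in \eqref{eqn:GWPT} and in the logarithm of \eqref{eqn:Toda}. For $s\gg0$, neither the terms with $g\ge1$ nor the $\ell_\beta$ contribute. We get $\mathrm{JS}_{\beta,s}=\sum_{k\mid(\beta,s)}n_{\beta/k}/k^2$.
\end{proof}

\subsection{Refined invariants of the quiver}\label{sect:QuiverDT}
Consider formal series $\sum_{\gamma\in\bN^V}f_\gamma(y)x^\gamma$ with $f_\gamma\in\bQ(\!(y)\!)$ and product
$$
 x^\gamma x^{\gamma'}=(-y)^{\inner{\gamma,\gamma'}}x^{\gamma+\gamma'}.
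$$
Let $\cA^\theta_\mu$ be the refined Donaldson-Thomas partition function of $(\Gamma,W)$ for $\theta$-semistable modules of slope $\mu$ \cite{KS11,DM20}. Its coefficients are normalized weight series of vanishing cycle cohomology. In particular, the coefficient of $x^\gamma$ is zero if there is no $\theta$-semistable $A$-module of dimension $\gamma$. Let $\cA$ be the analogous series for all modules. Define $\Ombar^\theta_\gamma$ by
$$
 \log\cA^\theta_\mu=\sum_{\mu_\theta(\gamma)=\mu}\frac{\Ombar^\theta_\gamma(y)}{y-y^{-1}}\,x^\gamma .
$$
We call $\theta$ \emph{very general} if its kernel in $\bQ^V$ is contained in $\bQ\delta$. In that case two vectors have the same slope only if they are proportional.

\begin{theorem}[{\cite{KS11}, \cite[Theorems A, B]{DM20}}]\label{thm:DM}
\leavevmode
\begin{enumerate}
\item For every $\theta$, the series $\cA$ is the product of the $\cA^\theta_\mu$, ordered by slope.
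\item For very general $\theta$ there are $\Omega^\theta_\gamma\in\bZ[y^{\pm1}]$ such that
$$
 \log\cA^\theta_\mu=\sum_{\mu_\theta(\gamma)=\mu}\sum_{k\ge1}\frac{\Omega^\theta_\gamma(y^k)}{k(y^k-y^{-k})}\,x^{k\gamma}.
$$
\end{enumerate}
\end{theorem}

Suppose that $\theta$ is very general and $\gamma$ is primitive. Then $\Ombar^\theta_\gamma=\Omega^\theta_\gamma$ is the weight polynomial of the vanishing cycle cohomology of the moduli scheme of stable modules. By \cite{Behrend09}, $\Omega^\theta_\gamma(1)$ is the Behrend-weighted Euler characteristic of that scheme, up to sign.

\section{Vanishing at roots of unity}\label{sect:Roots}
In this section we prove Theorem \ref{thm:Roots}. We first find, for most dimension vectors, a stability parameter with no semistable modules. We then show that vanishing at a root of unity survives wall-crossing.

\subsection{A parameter with no semistable modules}

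\begin{proposition}\label{prop:Empty}
Let $\gamma\in\bN^V$. Suppose that $\inner{\gamma,-}\neq0$ and that $\{v:\gamma_v=0\}$ is not large. Then for some $\theta$ there is no $\theta$-semistable module of dimension $\gamma$.
\end{proposition}

\begin{proof}
\emph{Step 1: choice of $\theta$.} Put $\rho:=\inner{\gamma,-}$. The span $\Pi\subset\bR^V$ of $\gamma$ and $\delta$ is a plane, and $\rho\in\Pi^\perp$. Choose a rational $\theta_0\in\Pi^\perp$ very close to $\rho$ such that $\theta_0(\one_R)\neq0$ whenever $\one_R\notin\Pi$. Choose a linear form $\tau$ with $\tau(\gamma)=0$ and $\tau(\delta)=1$. For very small $\epsilon>0$ set
$$
 \theta:=\theta_0+\epsilon\tau,\qquad \theta':=\theta-\mu_\theta(\delta)\,|\cdot|.
$$
These two parameters define the same stability, and $\mu_\theta$ is strictly monotone on the rays of $\Pi\cap\bR_{\ge0}^V$. It follows that $\theta'$ lies in a chamber. Comparing signs on the vectors $\one_R$ shows that the closure of this chamber contains $\rho$, $\theta_0$ and $\theta_0-\rho/2$. We work on $Y=\cM_{\theta'}$, where these three parameters give nef classes.

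\emph{Step 2: $D(\gamma)\ne0$.} Suppose that $D(\gamma)=0$. Then $\cL(\rho)$ is trivial by Lemma \ref{lem:Divisor}(1). Let $x\in Y$ be a torus-fixed point. The module $E_x$ is $\rho$-semistable, so by \cite{King94} some monomial in the arrows is a section of $\cL(k\rho)$, $k>0$, that does not vanish at $x$. Its divisor is toric and principal and misses $x$, so it is zero. As $\rho\ne0$, the monomial contains an arrow between distinct vertices $v$ and $v'$. That arrow vanishes nowhere, so $\cL_v\cong\cL_{v'}$, a contradiction.

\emph{Step 3: choice of a divisor.} Write $D(\gamma)=\sum d_pD_p$. Since $-D(\gamma)$ is nef, $p\mapsto d_p$ is a concave function on $P$. It vanishes on $\partial P$ and is nonzero, so its maximum is positive. Let $p$ be an extreme point of the set where the maximum is attained. This is an interior lattice point, and the function is not affine on any segment with midpoint $p$. Hence the nef bundle $\cL(\rho)|_{D_p}$ is big. Since $\cL(\theta_0-\rho/2)$ is nef, $\cL(\theta_0)|_{D_p}$ is big too.

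Let $g$ be the morphism from $D_p$ to the moduli space of S-equivalence classes of $\theta_0$-semistable modules. A multiple of $\cL(\theta_0)$ is pulled back along $g$. Therefore
\begin{equation}\label{eqn:Dim2}
 \dim g(D_p)=2 .
\end{equation}

\emph{Step 4: maps to and from points.} Suppose that $M$ is $\theta$-semistable of dimension $\gamma$. As $\epsilon$ is small, $M$ is $\theta_0$-semistable, and so is every $E_x$. Since $d_p>0$, Lemma \ref{lem:Divisor}(2) gives for each $x\in D_p$ a nonzero map $M\to E_x$ or $E_x\to M$. Its image $I_x$ satisfies $\theta_0(I_x)=0$. So $I_x$ has dimension $\one_R$ for some $R\neq\emptyset$ with $\one_R\in\Pi$.

If $R=V$, then the $\theta_0$-stable factors of $E_x$ are among those of $M$. This confines $g(x)$ to a finite set. By \eqref{eqn:Dim2}, we have $R\ne V$ for general $x$. Then $\Pi\cap\bR^V_{\ge0}$ is the cone generated by $\one_R$ and $\one_{V\setminus R}$, and $\delta$ lies in its interior.

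Both $M$ and $E_x$ are $\theta$-semistable, so $\mu_\theta(\one_R)$ lies in the closed interval between $\mu_\theta(\gamma)$ and $\mu_\theta(\delta)$. But $\one_R$ spans an extremal ray of the cone. Monotonicity of $\mu_\theta$ forces $\gamma$ to be a multiple of $\one_R$. In particular, $R$ does not depend on $x$, and $V\setminus R=\{v:\gamma_v=0\}$.

\emph{Step 5: $V\setminus R$ is large.} For general $x$, the $\theta_0$-stable factors of $E_x$ are $I_x$ and the restriction $J_x$ of $E_x$ to $V\setminus R$. The module $I_x$ is also a $\theta_0$-stable factor of $M$, so it takes finitely many values. By \eqref{eqn:Dim2}, the isomorphism class of $J_x$ depends on two parameters.

This isomorphism class is determined by the holonomies of $E_x$ along those 1-cycles in $V\setminus R$ that use only arrows not vanishing on $D_p$. We claim that such a holonomy depends only on the homology class of the cycle in $\bT$. By the relations of $A$, all faces of $\Gamma$ have the same holonomy $\varpi\in H^0(\cO_Y)$. It vanishes on $D_p$, since a perfect matching contains an arrow of every face. A null-homologous cycle has holonomy $\varpi^k$ with $k\in\bZ$. If its arrows do not vanish on $D_p$, then $k=0$. This proves the claim.

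The homology classes of these cycles must therefore span a subgroup of rank $2$. Thus $\{v:\gamma_v=0\}$ is large, contrary to hypothesis.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Roots}}
The argument uses the familiar fact that a quantum torus has a large center at a root of unity. The main point is to keep track of the poles of the Donaldson-Thomas series.

Fix $\xi\in\bC$ such that $\xi^2$ has order $m$. Put
$$
 C:=\{\alpha\in\gamma+m\bZ^V:\inner{\alpha,-}\ne0\}.
$$
Since $V$ is large, $\gamma\notin m\bZ^V$. So $C$ is disjoint from $m\bZ^V$, and we may define
$$
 o(\alpha):=\begin{cases}-1&\alpha\in m\bZ^V,\\ 1&\alpha\in C,\\ 0&\text{otherwise.}\end{cases}
$$
Let $\fh$ be the space of series $\sum_{\alpha\ne0}f_\alpha x^\alpha$ in which each $f_\alpha$ is a rational function of order at least $o(\alpha)$ at $y=\xi$.

\begin{lemma}\label{lem:Lie}
The space $\fh$ is closed under commutators.
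\end{lemma}

\begin{proof}
Let $n=\inner{\alpha,\alpha'}$. Then $[x^\alpha,x^{\alpha'}]=\pm(y^n-y^{-n})x^{\alpha+\alpha'}$, and $y^n-y^{-n}$ vanishes at $\xi$ when $m\mid n$. We may assume that $n\ne0$. Let $fx^\alpha,f'x^{\alpha'}\in\fh$, and let $r$ be the order of $(y^n-y^{-n})ff'$ at $\xi$. We must show that $r\ge o(\alpha+\alpha')$.

Suppose that $\alpha\in m\bZ^V$. Then $m\mid n$, so $r\ge o(\alpha')$. Also $o(\alpha')\ge o(\alpha+\alpha')$, because the two vectors are congruent modulo $m$ and $\inner{\alpha',-}\ne0$. The case $\alpha'\in m\bZ^V$ is symmetric.

If neither vector lies in $m\bZ^V$, then $f$ and $f'$ are regular at $\xi$ and $r\ge0$. If in addition $\alpha+\alpha'\in C$, then $n=\inner{\alpha,\alpha+\alpha'}\equiv\inner{\alpha,\gamma}\equiv0$ modulo $m$, so $r\ge1$.
\end{proof}

Let $a_\alpha$ and $a^\theta_\alpha$ be the terms of degree $\alpha$ in $\log\cA$ and in $\log\cA^\theta_{\mu_\theta(\alpha)}$. We show by induction on $|\alpha|$ that $a^\theta_\alpha\in\fh$ for all $\theta$.

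By Theorem \ref{thm:DM}(1) and the Baker-Campbell-Hausdorff formula, $a_\alpha-a^\theta_\alpha$ is a finite rational combination of iterated commutators of terms $a^\theta_{\alpha'}$ with $|\alpha'|<|\alpha|$. It lies in $\fh$ by induction and Lemma \ref{lem:Lie}. Since $a_\alpha$ is independent of $\theta$, it is enough to find one $\theta$ with $a^\theta_\alpha\in\fh$.
\begin{itemize}
\item If $\alpha\notin C$, take $\theta$ very general. In Theorem \ref{thm:DM}(2), a pole at $\xi$ is simple and occurs only if $m\mid k$, in which case $\alpha\in m\bZ^V$.
\item If $\alpha\in C$, then $\{v:\alpha_v=0\}$ is contained in $\{v:m\mid\gamma_v\}$, so it is not large. Take the $\theta$ given by Proposition \ref{prop:Empty} for $\alpha$. A direct sum of semistable modules of equal slope is semistable. So in every decomposition of $\alpha$ into vectors of slope $\mu_\theta(\alpha)$, some summand has no semistable module. Hence $a^\theta_\alpha=0$.
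\end{itemize}
This completes the induction. Since $\gamma\in C$ and $\xi^2\neq1$, we conclude that $\Ombar^\theta_\gamma(\xi)=0$. \qed

\begin{remark}
The condition on $\{v:m\mid\gamma_v\}$ cannot be dropped. For $K_{\bP^2}$ the whole Euler form is divisible by $3$, while the vertex simple modules have invariant $\pm1$.
\end{remark}

\section{Divisibility of closed and open invariants}\label{sect:Divisibility}
In this section we transfer Theorem \ref{thm:Roots} to Gromov-Witten theory. Fix a very general $\theta$ in a chamber with $\cM_\theta\cong X$, and write $\mu=\mu_\theta$. For sheaves we use the stability of Section \ref{sect:Sheaves} with $\omega=c_1(\cL(\theta))$ and the tautological bundle $\cE$. If $F$ is a one-dimensional sheaf and $\Phi F$ is a module, then
$$
 \mu(\Phi F)=\frac{\omega\cdot[F]}{\chi(F\otimes\cE)} .
$$

\subsection{One-dimensional sheaves as modules}
We compare the two notions of stability, in the spirit of \cite{AK07}. The difficulty is to exclude modules with two-dimensional support. The following lemma, proved in Appendix \ref{appdx:Small}, does this.

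\begin{lemma}\label{lem:Small}
For every $c>0$ there is $\epsilon>0$ with the following property. If $N$ is a semistable module with $\theta(N)\le c$ and $0<\mu(N)<\epsilon$, then $\Hom(N,E_x)=0$ for $x$ general in each compact divisor.
\end{lemma}

Such a module also has $\Hom(E_x,N)=0$ for all $x$, since $\mu(E_x)=0<\mu(N)$. So Lemma \ref{lem:Divisor}(3) applies to it.

\begin{proposition}\label{prop:Compare}
Let $\beta\neq 0$ be effective. For $s\gg0$, the functor $\Phi$ identifies the moduli stack of semistable sheaves of class $(\beta,s)$ with that of semistable modules of dimension $\gamma(\beta,s)$.
\end{proposition}

\begin{proof}
Since $\Phi$ is an equivalence that works in families, it suffices to match the objects. Put $c=\omega\cdot\beta=\theta(\gamma(\beta,s))$. The slope of $\gamma(\beta,s)$ is positive and tends to $0$ as $s\to\infty$. By boundedness, $H^1(F'\otimes\cE)=0$ for every semistable sheaf $F'$ with $\omega\cdot[F']\le c$ and $\chi(F'\otimes\cE)/(\omega\cdot[F'])$ large enough.

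Let $M$ be a semistable module of dimension $\gamma(\beta,s)$. By Lemma \ref{lem:Small}, Lemma \ref{lem:Divisor}(3) and \eqref{eqn:CurvePairing}, $F=\Psi M$ is a pure sheaf of class $(\beta,s)$. Suppose that $F$ has a maximal destabilizing subsheaf $F'\neq F$. Then $H^1(F'\otimes\cE)=0$, so $\Phi F'$ is a submodule of $M$ of smaller slope. This is impossible, so $F$ is semistable.

Conversely, let $F$ be a semistable sheaf of class $(\beta,s)$. Then $M=\Phi F$ is a module. Suppose that it is unstable, and let $N\subset M$ be the first step of its Harder-Narasimhan filtration. Thus $N$ is semistable, $\mu(N)<\mu(M)$, and every nonzero submodule of $M/N$ has slope greater than $\mu(N)$.

The complex $\Psi N$ lies in non-positive degrees, so the inclusion gives a nonzero map $\cH^0(\Psi N)\to F$. Since $F$ is pure, $\Hom(N,E_x)\ne0$ for infinitely many $x$. This rules out $\mu(N)<0$. It also rules out $\mu(N)=0$, because each such $E_x$ would then be a stable factor of $N$. Hence $0<\mu(N)<\mu(M)$ and $\theta(N)\le c$, so Lemma \ref{lem:Divisor}(3) applies to $N$.

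It applies to $M/N$ as well. Indeed, the nonzero submodules of $M/N$ have positive slope, and $\Hom(M/N,E_x)\subseteq\Hom(F,\cO_x)$. So $D(N)\le0$ and $D(M/N)\le0$. Their sum is zero, so both vanish, and $\Psi N$ and $\Psi(M/N)$ are sheaves. Then $\Psi N$ is a destabilizing subsheaf of $F$, a contradiction.
\end{proof}

\subsection{Closed invariants}

\begin{theorem}\label{thm:Refined}
Let $\beta$ be effective with $w=w(\beta)\ne0$. For each prime $p\mid w$ there is a residue class $s_p$ modulo $p$ with the following property. If $s$ is sufficiently large and $s\not\equiv s_p \pmod p$ for all $p\mid w$, then
$$
 \Omega^\theta_{\gamma(\beta,s)}(y)\in(1+y^2+\dots+y^{2(w-1)})\,\bZ[y^{\pm1}]
 \qquad\text{and}\qquad
 \Omega^\theta_{\gamma(\beta,s)}(1)=\pm n_\beta .
$$
\end{theorem}

\begin{proof}
For a prime $p$, the sets
$$
 R_p(s):=\{v: p\mid s+\cL_v\cdot\beta\},\qquad s\in\bZ/p,
$$
are pairwise disjoint. By Lemma \ref{lem:Large}, at most one of them is large. Let $s_p$ be its index, or any residue if none is large.

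Let $s$ be as in the statement and put $\gamma=\gamma(\beta,s)$. By \eqref{eqn:CurvePairing}, the image of $\inner{\gamma,-}$ is $w\bZ$. A prime $p$ dividing $\gamma$ would therefore divide $w$, and $R_p(s)=V$ would be large. So $\gamma$ is primitive, $s$ is prime to $\dv(\beta)$, and $\Ombar^\theta_\gamma=\Omega^\theta_\gamma$.

Let $m>1$ divide $w$, and choose a prime $p\mid m$. The set $\{v:m\mid\gamma_v\}$ is contained in $R_p(s)$, so it is not large. By Theorem \ref{thm:Roots}, applied to all such $m$, the polynomial $\Omega^\theta_\gamma$ vanishes at every root of $1+y^2+\dots+y^{2(w-1)}$. The latter is monic with simple roots, which gives the first assertion.

Since $\gamma$ is primitive and $\theta$ is very general, there are no strictly semistable modules or sheaves of this class. The Behrend function is intrinsic to a scheme, so Proposition \ref{prop:Compare} gives $\Omega^\theta_\gamma(1)=\pm\mathrm{JS}_{\beta,s}$. Now apply Proposition \ref{prop:Katz}.
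\end{proof}

For classes with $w(\beta)=0$ we enlarge the polygon. The next lemma is proved in Appendix \ref{appdx:Enlarge}.

\begin{lemma}\label{lem:Enlarge}
There is a smooth semi-projective toric Calabi-Yau 3-fold $X'\supset X$ whose polygon contains $P$ in its interior, such that $n_\beta(X')=n_\beta(X)$ for all $\beta\in H_2(X;\bZ)$ with $\dv(\beta)>1$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:Closed}]
We may assume that $\beta$ is effective, as otherwise $n_\beta=0$. By the Chinese remainder theorem there are arbitrarily large $s$ as in Theorem \ref{thm:Refined}. Setting $y=1$ gives (1).

For (2), assume that $\dv(\beta)>1$ and take $X'$ as in Lemma \ref{lem:Enlarge}. Every lattice point of $P$ gives a compact divisor of $X'$, and $\beta$ has degree zero on the new divisors. So on $X'$ we have $w(\beta)=\dv(\beta)$, and (1) applies.
\end{proof}

\subsection{Disk invariants}\label{sect:OpenProof}
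We prove Theorem \ref{thm:Open} by reading the disk invariants off a larger closed 3-fold. Let $P^+$ be the convex polygon in the statement. Extend the triangulation of $P$ by joining $(0,0)$ to the points $(-a,1)$, $1\le a\le h$. This triangulation is regular, since the new points can be added one at a time with large heights. It defines a semi-projective 3-fold $X^+\supset X$ with the same compact divisors as $X$.

The leg meeting $L$ closes up to a compact curve $C_0\subset X^+$. The new triangles form a copy of $A_{h-1}\times\bC$, where $A_{h-1}$ is the resolved surface singularity. Let $C_1,\dots,C_{h-1}$ be its compact curves, in order. For every compact divisor $D$,
\begin{equation}\label{eqn:NewCurves}
 D\cdot C_0=D\cdot[B],\qquad D\cdot C_a=0\quad(a\ge1).
\end{equation}
Put $z_a:=Q^{C_0+\dots+C_{a-1}}$ for $1\le a\le h$, and let $p_d(z)$ be the power sums in these variables.

By the strip formula \cite{IKP06}, the normalized vertex amplitude of $A_{h-1}\times\bC$ with a partition on $C_0$ is a Schur function in the variables $z_aq^{i-1/2}$, $i\ge1$, up to a framing factor. The gluing rule \cite{AKMV05,LLLZ09} then expresses the partition function of $X^+$ as a product of two factors. One is the closed partition function of $A_{h-1}\times\bC$. The other is the open-closed partition function of $(X,L)$, in which a boundary of winding number $d$ has weight
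$$
 \pm\frac{p_d(z)}{q^{d/2}-q^{-d/2}} .
$$
The framing in Theorem \ref{thm:Open} is the one induced by this gluing. We fix the sign of the winding variable in \eqref{eqn:BPS} so that the sign displayed here does not depend on $d$.

Take logarithms and extract genus zero. For $1\le d\le h$, let $G_{\beta,d}(z)$ be the part of the genus-zero potential of $X^+$ of class $\beta$ in $X$ and degree $d$ in $z$. It is a symmetric polynomial, so it is uniquely a polynomial in $p_1,\dots,p_d$. The term linear in the power sums comes from disks, and equals $\pm N_{\beta,d}\,p_d/d$. In terms of the Hall inner product, for which $(p_d,p_d)=d$, this says
$$
 (G_{\beta,d},p_d)=\pm N_{\beta,d}.
$$

Let $g_{\beta,d}(z)$ be the corresponding generating polynomial of the BPS invariants of $X^+$. Then
$$
 G_{\beta,d}(z)=\sum_{k\mid(\beta,d)}k^{-3}\,g_{\beta/k,d/k}(z_1^k,\dots,z_h^k),
$$
and $g_{\beta,d}$ is symmetric by M\"obius inversion. For symmetric $g$ of degree $d/k$ we have $(g(z^k),p_d)=k\,(g,p_{d/k})$. Comparing with \eqref{eqn:BPS} gives
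$$
 n_{\beta,d}=\pm(g_{\beta,d},p_d).
$$

By \eqref{eqn:NewCurves}, every class of $X^+$ contributing to $g_{\beta,d}$ has $w=w(\beta,d)$. By Theorem \ref{thm:Closed}(1), the polynomial $g_{\beta,d}/w(\beta,d)$ has integer coefficients. The Hall inner product of two integral symmetric functions is an integer. Hence $w(\beta,d)$ divides $n_{\beta,d}$. \qed

\appendix
\section{Deferred proofs}\label{appdx}

\subsection{Proof of Lemma \ref{lem:Small}}\label{appdx:Small}
There are finitely many compact toric divisors, so we may fix one, $D$. Let $K$ be its function field. Trivialize the $\cL_v$ equivariantly on the open orbit of $D$. The generic point of $D$ gives a representation $E_K$ with a copy of $K$ at each vertex. Each arrow acts by zero or by a scalar multiple of a character of the orbit.

The nonzero arrows connect all vertices, because stable modules are indecomposable. The holonomies of closed walks along them separate the points of the orbit. So there is $\ell$ such that each vertex is the base point of two such closed walks, of length at most $\ell$, whose characters $u_1,u_2\in\bZ^2$ are linearly independent. Here a walk may traverse an arrow in either direction.

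Suppose that $\Hom(N,E_x)\ne0$ for general $x\in D$. Then there is a nonzero map $N\to E_K$. Its image $I$ consists of finite-dimensional $\bC$-subspaces $I_v\subset K$. Put
$$
 b_v:=\dim I_v,\qquad\Delta:=\max_vb_v-\min_vb_v,\qquad\kappa:=\min_{\emptyset\ne R\subsetneq V}|\theta(\one_R)|>0 .
$$

Nonzero arrows act injectively on $I$. Hence each set $R_k=\{v:b_v\ge k\}$ supports a submodule of $E_x$ for $x$ in the open orbit. Exactly $\Delta$ of the sets $R_k$, $k\ge1$, are nonempty and proper. Stability of $E_x$ gives $\theta(I)=\sum_k\theta(\one_{R_k})\ge\kappa\Delta$. Since $I$ is a quotient of the semistable module $N$,
\begin{equation}\label{eqn:Perimeter}
 \kappa\Delta\le\theta(I)\le\mu(N)\dim I\le\theta(N)\le c .
\end{equation}

Next we bound $\dim I$ in terms of $\Delta$. A monomial order defines a valuation $K^\times\to\bZ^2$ with residue field $\bC$. The set $\Sigma_v$ of its values on $I_v\setminus\{0\}$ has $b_v$ elements. If a nonzero arrow $v\to v'$ has character $u$, then $\Sigma_v+u\subseteq\Sigma_{v'}$, and the complement has at most $\Delta$ elements. Following the two closed walks at $v$ gives
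$$
 |(\Sigma_v+u_i)\setminus\Sigma_v|\le\ell\Delta,\qquad i=1,2.
$$
Every line parallel to $u_i$ that meets $\Sigma_v$ contributes at least one element to this difference. So $\Sigma_v$ meets at most $\ell\Delta$ such lines, for each $i$. A point is determined by the two lines through it, so $b_v\le(\ell\Delta)^2$.

Since $I\ne0$, we get $\Delta\ge1$. By \eqref{eqn:Perimeter}, $\dim I\le|V|(\ell c/\kappa)^2$ and
$$
 \mu(N)\ge\frac{\kappa}{\dim I}\ge\frac{\kappa^3}{|V|\ell^2c^2}.
$$
We take $\epsilon$ to be the right-hand side. \qed

\subsection{Proof of Lemma \ref{lem:Enlarge}}\label{appdx:Enlarge}
Choose a convex lattice polygon containing $P$ in its interior. Repeatedly delete a vertex outside $P$ and take the convex hull of the remaining lattice points. This process ends at $P$. So it suffices to prove the equality of invariants for a polygon $P'\supset P$ with exactly one new lattice point $p_0$.

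Extend the triangulation by joining $p_0$ to all primitive boundary segments of $P$ visible from $p_0$. The new triangles contain no other lattice points, so they are unimodular. The triangulation is regular, as we see by giving $p_0$ a large height. Let $X'$ be the resulting 3-fold. Its compact toric curves are of three kinds.
\begin{itemize}
\item The compact toric curves of $X$ have degree $0$ on $D_{p_0}$.
\item The curves of the visible segments have degree $1$ on $D_{p_0}$.
\item Consider a new interior edge $p_0p$, and let $p_\pm$ be the neighbors of $p$ on $\partial P$. Then $p_-+p_+-2p_0=k(p-p_0)$ for an integer $k$, and the curve has degree $k-2$ on $D_{p_0}$. Convexity of $P$ gives $k\ge2$, with equality exactly when $p_-,p,p_+$ are collinear.
\end{itemize}

A class $\beta\in H_2(X;\bZ)$ has degree $0$ on $D_{p_0}$. A connected torus-fixed stable map to $X'$ in such a class therefore uses only curves of degree $0$. So it lands either in $X$ or in a chain of curves of the third kind with $k=2$. Each chain has a toric neighborhood $A_r\times\bC$, whose BPS invariants are supported on the positive roots \cite{IKP06}. A root has degree $1$ on some toric divisor, so it is primitive. Hence $n_\beta(X')=n_\beta(X)$ whenever $\dv(\beta)>1$. \qed

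\end{document}
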